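\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Attractors of the best-response dynamics]
{Finite and infinite attractors in the discrete time best-response dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gaiv\~ao and Peixe proved that the discretized best-response dynamics of the cyclically symmetric Rock-Paper-Scissors (RPS) game has a finite and periodic attractor, and conjectured the same for almost every game. We study how far their theorem extends. For every step size and every $d\geq3$, its conclusion holds for all $d\times d$ games outside a closed set of Hausdorff dimension $d^2-1$, and this dimension is optimal. The number of periodic orbits is finite outside a closed set of dimension at most $d^2-2$, and a single compact set of box dimension zero contains the attractors of all games. On the other hand, both assertions of their theorem fail for RPS games without symmetry. For every step size we construct an RPS game with infinitely many attracting periodic orbits, accumulating on a Cantor set.
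\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Rock-Paper-Scissors (RPS) game each of three pure strategies defeats one of the others and loses to the remaining one. After adding constants to its columns, which does not affect best responses, the payoff matrix takes the form
\begin{equation}\label{eq:RPS}
A=\begin{pmatrix}
0&-b_2&a_3\\
a_1&0&-b_3\\
-b_1&a_2&0
\end{pmatrix},\qquad a_i,b_i>0.
\end{equation}
We call the game \textit{cyclically symmetric} if $a_1=a_2=a_3$ and $b_1=b_2=b_3$. In continuous time the symmetry plays no role: for all six parameters, the best-response dynamics leads either to the Nash equilibrium or to a single periodic orbit, the Shapley triangle \cite{GH95}.

In discrete time, a fraction $1-\lambda$ of the population revises its strategy at each step. The state of the population then evolves under the map
\begin{equation}\label{eq:T}
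T(x)=\lambda x+(1-\lambda)\operatorname{BR}(x),\qquad \lambda\in(0,1),
\end{equation}
where $\operatorname{BR}(x)$ is the best response to $x$. For the standard RPS game, Bednarik and Hofbauer \cite{BH17} located the attractor of $T$ in an annular region and found periodic orbits in it. Gaiv\~ao and Peixe \cite[Theorem~1.1]{GP} proved that, for every cyclically symmetric RPS game and every $\lambda$, the map $T$ is \textit{asymptotically periodic}. This consists of two assertions:
\begin{itemize}
\item[(I)] every orbit that avoids ties converges to a periodic orbit;
\item[(II)] there are only finitely many periodic orbits.
\end{itemize}
They conjectured that, for each $\lambda$, the same is true for almost every payoff matrix, and they asked for a game with quasi-periodic dynamics.

Our first result proves the conjecture with the optimal dimension of the exceptional set, and shows that (II) holds on a still larger set of games.

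\begin{thm}\label{th:main}
Let $d\geq3$ and $\lambda\in(0,1)$.
\begin{enumerate}
\item There is a compact set of box dimension zero which contains the attractor of $T$ for every payoff matrix $A\in\Rr^{d\times d}$.
\item The map $T$ is asymptotically periodic for all $A$ outside a closed set of Hausdorff dimension $d^2-1$. The set of matrices for which it is not asymptotically periodic has Hausdorff dimension exactly $d^2-1$.
\item The map $T$ has finitely many periodic orbits for all $A$ outside a closed set of Hausdorff dimension at most $d^2-2$.
\end{enumerate}
Within the six-dimensional family \eqref{eq:RPS} of RPS games, \textup{(2)} and \textup{(3)} hold with $5$ and $4$ in place of $d^2-1$ and $d^2-2$.
\end{thm}

It is natural to ask whether exceptions are needed at all among RPS games. For (I) they are, even when the payoffs are nearly symmetric.

\begin{thm}\label{th:cantor}
Let $\lambda\in(0,1)$ and let $\rho\in(0,1)$ be irrational. For every large integer $k$ there is a non-empty open subset of a hyperplane in the family \eqref{eq:RPS}, whose games satisfy $|a_i-1|<\lambda^{2k}$ and $|b_i-\lambda^{-k}|<4$, and have the following property. A non-empty open set of strategies is attracted to a Cantor set, and the lengths of the successive runs of strategy $1$ along these orbits form a Sturmian sequence of slope $\rho$ on $\{k,k+1\}$.
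\end{thm}

Assertion (II) is more robust. For injective piecewise contractions of an interval it holds without exception \cite{NP15}, also in the presence of Cantor attractors, and item (3) above shows that it survives on most of the exceptional set for (I). Our principal result is that it nevertheless fails.

\begin{thm}\label{th:infinite}
For every $\lambda\in(0,1)$ there is an RPS game for which $T$ has infinitely many attracting periodic orbits. They accumulate on a Cantor set, which is the $\omega$-limit set of an orbit that avoids ties.
\end{thm}

The map in Theorem~\ref{th:infinite} acts on a triangle and has three convex pieces, on each of which it is a homothety of ratio $\lambda$. We do not know of an earlier example of a piecewise affine contraction with finitely many polygonal pieces and infinitely many periodic orbits. Three strategies is the least possible number, by Proposition~\ref{prop:criteria}(2). As with the infinitely many sinks of Newhouse \cite{N74}, the cause is a tangency. Here two of the indifference lines are parallel to two families of gaps of the Cantor set.

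We now comment on related work. Bruin and Deane \cite{BD09} proved that planar piecewise contracting similarities are asymptotically periodic for almost every choice of their translation parts. Jain and Liverani \cite{JL24} obtained a topologically generic result in any dimension. The closest result to Theorem~\ref{th:main}(2) is due to Gaiv\~ao and Pires \cite{GPi24}. They proved asymptotic periodicity of piecewise affine contractions for almost every position of the discontinuity hyperplanes, when these have fixed directions and are translated independently. In a game the $\binom d2$ indifference hyperplanes do not move independently, but we follow the same scheme: itineraries are subexponentially many, so a typical hyperplane misses the attractor, and then the attractor is finite \cite{CGMU16}. Subexponential growth of itineraries for a single conformal map goes back to \cite{Bu01,KR06}. The new point is that it holds for all games taken together.

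Cantor attractors of Sturmian type are classical for contractions with two branches \cite{GT88,LN18}. Maps of that kind describe games with two strategies \cite{Be11,BGM09}, and they also occur in outer billiards with contraction \cite{J15}. Theorem~\ref{th:cantor} finds this mechanism inside the RPS family. Like the explicit formulas in \cite{LN18}, our constructions parametrize the Cantor set by a pure jump function on the circle.

The paper has the following structure. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:K} we construct the set that contains all attractors, and give criteria for (I) and (II). Section~\ref{sec:rot} introduces strategies driven by a circle rotation. Theorems~\ref{th:cantor}, \ref{th:main} and~\ref{th:infinite} are proved in Sections~\ref{sec:cantor}, \ref{sec:main} and~\ref{sec:infinite}, respectively. Section~\ref{sec:concl} lists what remains open.

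\section{Preliminaries}\label{sec:prelim}

\subsection{Best-response dynamics}
Fix $d\geq2$ and $\lambda\in(0,1)$. Let $\Delta\subset\Rr^d$ be the simplex of probability vectors, with vertices $e_1,\dots,e_d$, and let $\one(x)=x_1+\dots+x_d$. Given $A\in\Rr^{d\times d}$ and $i\neq j$, put
$$
D_{ij}(x)=(Ax)_i-(Ax)_j,\qquad H_{ij}=\{x\in\Delta\colon D_{ij}(x)=0\}.
$$
Strategy $i$ is the unique best response on the set
$$
R_i=\{x\in\Delta\colon D_{ij}(x)>0\text{ for all }j\neq i\},
$$
and there $T$ coincides with $f_i(x)=\lambda x+(1-\lambda)e_i$. The \textit{itinerary} of $x$ is the sequence $w_0w_1\dots$ defined by $T^n(x)\in R_{w_n}$, for as long as this makes sense. The point $x$ is \textit{regular} if its itinerary is infinite.

As in \cite{GP}, the \textit{attractor} $\Lambda$ is the closure of the union of the limit sets $\omega(x)$ of all regular points. Periodic orbits are always understood to be regular. Each of them is attracting, since a small neighbourhood of a periodic point follows the same itinerary and is contracted.

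\subsection{Rock-Paper-Scissors games}
For the matrix \eqref{eq:RPS}, with indices modulo $3$, write
$$
D_i(x):=D_{i+1,i}(x)=a_ix_i+b_{i+1}x_{i+1}-(a_{i-1}+b_{i-1})x_{i-1}.
$$
Then $R_i=\{D_{i-1}>0>D_i\}$. Three linear functionals $D_1,D_2,D_3$ arise from an RPS game if and only if
\begin{equation}\label{eq:isRPS}
D_1+D_2+D_3=0,\qquad D_i(e_i)>0,\qquad D_i(e_{i+1})>0\qquad(i=1,2,3).
\end{equation}
The functional $\Phi_i:=\one-D_i/a_i$ vanishes at $e_i$, so that $\Phi_i(f_i(x))=\lambda\Phi_i(x)$.

A \textit{run of $i$} of length $m\geq1$ is a sequence $x,f_i(x),\dots,f_i^m(x)$. We call it \textit{admissible} if its end point satisfies
\begin{equation}\label{eq:adm}
\lambda<\Phi_i(f_i^m(x))<1 .
\end{equation}

\begin{lem}\label{lem:run}
An infinite concatenation of admissible runs of $1,2,3,1,2,3,\dots$ that starts at a point with $D_3>0$ is a regular orbit of $T$.
\end{lem}

\begin{proof}
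Suppose that $D_{i-1}>0$ at the start of an admissible run of $i$. Since $D_{i-1}(e_i)>0$, this inequality persists along the run. By \eqref{eq:adm} we have $\Phi_i>1$, that is $D_i<0$, at all points of the run except the last. These points therefore lie in $R_i$. At the last point $D_i>0$, which is the hypothesis for the next run.
\end{proof}

\section{A set containing all attractors}\label{sec:K}

Let $\Sigma\subset\{1,\dots,d\}^{\Zz}$ be the set of sequences each of whose finite blocks begins the itinerary of some point, for some payoff matrix. The matrix may depend on the block. The set $\Sigma$ is compact and invariant under the shift $S$. Define
$$
\pi(w)=(1-\lambda)\sum_{n\geq1}\lambda^{n-1}e_{w_{-n}},\qquad K=\pi(\Sigma).
$$
Note that $\pi(Sw)=f_{w_0}(\pi(w))$, and that $K$ depends only on $d$ and $\lambda$.

\begin{lem}\label{lem:entropy}
The subshift $\Sigma$ has zero topological entropy.
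\end{lem}

\begin{proof}
Suppose not. By the variational principle \cite{W82}, $\Sigma$ carries an ergodic measure $\Pp$ of positive entropy. This entropy is the conditional entropy of $w_0$ given $w_{-1},w_{-2},\dots$, so $w_0$ is not almost surely a function of $\pi(w)$. Hence the measures $\nu_i=\pi_*(\Pp|_{\{w_0=i\}})$ are not pairwise singular. That is, there are $i\neq j$ and a non-zero measure $\nu$ with $\nu\leq\nu_i$ and $\nu\leq\nu_j$.

Let $W\subset\Rr^d$ be a linear subspace of least dimension with $\nu(W)>0$. The support of $\nu|_W$ spans $W$, so it contains a basis $z_1,\dots,z_m$ of $W$. Choose $\delta>0$ such that
\begin{equation}\label{eq:basis}
\max_r|\ell(z_r)|\geq2\delta\|\ell\|\quad\text{for every linear functional $\ell$ on $W$}.
\end{equation}
The $2m$ sets
$$
\{w\in\Sigma\colon w_0=l,\ \pi(w)\in W,\ |\pi(w)-z_r|<\delta\},\qquad l\in\{i,j\},\quad 1\leq r\leq m,
$$
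have positive measure. By ergodicity there is $N$ such that, with positive probability, the first $N$ points of an $S$-orbit visit all of them. By recurrence, there are $w\in\Sigma$ and $s$ with $\lambda^{s-N}<\delta$ such that $S^nw$ visits all of these sets both for $0\leq n<N$ and for $s\leq n<s+N$.

The block $w_0\dots w_{s+N-1}$ begins the itinerary of some $x$ for some matrix $A$. For $0\leq n<s+N$ we have
$$
T^n(x)=\pi(S^nw)+\lambda^n(x-\pi(w)).
$$
Put $\ell=D_{ij}|_W$ and $c=D_{ij}(x-\pi(w))$. For each $r$, each of the two time windows contains $n,n'$ such that
$$
\ell(y)+\lambda^nc>0>\ell(y')+\lambda^{n'}c
$$
for some $y,y'\in W\cap\Delta$ within distance $\delta$ of $z_r$. The first window gives $\lambda^N|c|<\|\ell\|$. The second then gives
$$
|\ell(z_r)|<\delta\|\ell\|+\lambda^s|c|\leq2\delta\|\ell\|
$$
for every $r$, which contradicts \eqref{eq:basis}.
\end{proof}

\begin{prop}\label{prop:K}
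The compact set $K$ has box dimension zero, and $\Lambda\subset K$ for every payoff matrix.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:entropy}, $\Sigma$ has $e^{o(n)}$ blocks of length $n$. Thus $K$ is covered by $e^{o(n)}$ sets of diameter at most $2\lambda^n$.

Let $x$ be regular and $T^{n_m}(x)\to y$ with $n_m\to\infty$. Along a subsequence, the itinerary of $x$ shifted by $n_m$ converges to a two-sided sequence $w$. Then $w\in\Sigma$ and $y=\pi(w)$.
\end{proof}

The first of the following criteria is a form of \cite[Theorem~3.1]{CGMU16}. We include its short proof.

\begin{prop}\label{prop:criteria}
Let $A\in\Rr^{d\times d}$.
\begin{enumerate}
\item If none of the sets $H_{ij}$, $i<j$, meets $K$, then $T$ is asymptotically periodic.
\item If at most one of them meets $K$, then $T$ has finitely many periodic orbits.
\end{enumerate}
\end{prop}

\begin{proof}
(1) There is $r>0$ such that the best response is unique and constant on each ball of radius $r$ in $\Delta$ centred in $K$. Thus $T$ is continuous near $K$, and $T(\Lambda)=\Lambda$. A point within distance $r$ of $y\in\Lambda$ has the same itinerary as $y$. Cover $\Lambda$ by $M$ balls of radius $r$ centred in $\Lambda$. Then $\Lambda=T^n(\Lambda)$ is covered by $M$ sets of diameter at most $2r\lambda^n$, for every $n$. So $\Lambda$ is finite and $T$ permutes it. Every regular orbit enters one of the balls, and hence converges to a periodic orbit.

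(2) Suppose that only $H_{ij}$ meets $K$. Choose $r>0$ so that, for every other pair $\{l,m\}$, the sign of $D_{lm}$ is the same at any two points of $K$ at distance less than $r$. Periodic points lie in $K$, and distinct periodic points have distinct itineraries. If two of them are at distance less than $r$, so are their iterates until the itineraries first differ. At that time one iterate must lie in $R_i$ and the other in $R_j$.

Assume that there are infinitely many periodic orbits. By the last observation and compactness, all but finitely many of them meet $R_i$. On each such orbit choose a point of $R_i$ at which $D:=D_{ij}$ is least. Two of the chosen points, $x$ and $x'$, are at distance less than $r$. Say $0<D(x)\leq D(x')$, and let $n$ be the first time at which their itineraries differ. Then
$$
D(T^nx')-D(T^nx)=\lambda^n\big(D(x')-D(x)\big)\in[0,D(x')).
$$
It follows that $T^nx'\in R_i$ and $T^nx\in R_j$. Hence $D(T^nx)<0$ and $D(T^nx')<D(x')$, contrary to the choice of $x'$.
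\end{proof}

\begin{rem}
In case (1), every orbit converges to a periodic one if ties are broken in favour of the smallest index. Indeed, the choices made along a finite piece of such an orbit form an itinerary for the matrix $(A_{ij}-\epsilon i)$ with small $\epsilon>0$. So the limit set lies in $K$, and the orbit is eventually regular.
\end{rem}

\section{Strategies driven by a rotation}\label{sec:rot}

In this section and the next, and in Section~\ref{sec:infinite}, we take $d=3$. We will first prescribe a sequence of runs, and then find a game for which the runs are admissible.

Let $k$ be a large integer and $t=\lambda^k$. A \textit{turn} is a word $\kappa=\kappa_1\kappa_2\kappa_3\in\{0,1,2\}^3$. It stands for three consecutive runs, which together act by
$$
F_\kappa=f_3^{k+\kappa_3}\circ f_2^{k+\kappa_2}\circ f_1^{k+\kappa_1}.
$$
This is a homothety of ratio $\lambda^{3k+\kappa_1+\kappa_2+\kappa_3}$. Constants implicit in $O(t^m)$ depend only on $\lambda$.

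\begin{lem}\label{lem:uv}
Let $x$ be the end of a run of $i$ in a sequence of turns, preceded by at least four runs. Let $ts$, $ts'$, $ts''$ be the contraction ratios of this run, of the previous one, and of the one before that. Then $u:=(1-x_i)/t$ and $v:=x_{i+1}/t^2$ satisfy
$$
u=s+O(t^2),\qquad v=ss'(1-ts'')+O(t^2).
$$
\end{lem}

\begin{proof}
At the start of the run the $i$-th coordinate is at most $t^2$. Hence $1-x_i=ts(1+O(t^2))$. The same fact shows that the coordinate $i+1$ was $1-ts''+O(t^3)$ two runs earlier, and it has since been multiplied by $t^2ss'$.
\end{proof}

Let $\rho$ be irrational, and let $\kappa$ be a non-constant right-continuous step function from $\Tt=\Rr/\Zz$ to the set of turns. Define $z\colon\Tt\to\Delta$ by
$$
z(\phi)=\lim_{n\to\infty}z_n(\phi),\qquad z_n(\phi)=F_{\kappa(\phi+\rho)}\circ\dots\circ F_{\kappa(\phi+n\rho)}(e_1).
$$
It does not depend on any game, and it satisfies
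\begin{equation}\label{eq:hull}
z(\phi-\rho)=F_{\kappa(\phi)}(z(\phi)).
\end{equation}

\begin{lem}\label{lem:hull}
\leavevmode
\begin{enumerate}
\item The function $z$ is right-continuous, and its increment over an arc is the sum of its jumps. Jumps occur only at points $\theta-n\rho$, where $n\geq1$ and $\theta$ is a discontinuity of $\kappa$. If $\kappa$ is continuous at $\phi$, the jump at $\phi-\rho$ is the jump at $\phi$ times the ratio of $F_{\kappa(\phi)}$.
\item Suppose that, for some RPS game, $z(\phi)$ is regular and its orbit follows the turns $\kappa(\phi-n\rho)$, $n\geq0$. Then $\omega(z(\phi))$ is a Cantor set containing $z(\Tt)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The step function $z_{n+1}-z_n$ has $O(n)$ jumps, all at points of the stated form, and has size $O(\lambda^n)$. So $z_n\to z$ uniformly and in total variation. The last claim follows from \eqref{eq:hull}.

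(2) The points $\phi-n\rho$ accumulate from the right at every point of $\Tt$. Hence $\omega(z(\phi))$ contains $z(\Tt)$, and it equals the closure of the orbit. The sequence of turns is not eventually periodic, so the points of the orbit are distinct. The closure is therefore perfect. It is totally disconnected because it lies in $K$.
\end{proof}

\section{Proof of Theorem~\ref{th:cantor}}\label{sec:cantor}

Let $\kappa=100$ on $[-\rho,0)$ and $\kappa=000$ on $[0,1-\rho)$. Consider the open convex set $\mathcal U$ of games with
$$
|a_i-1|<t^2,\qquad b_i=t^{-1}+\beta_i,\qquad \beta_1,\beta_2\in(-4,-3),\quad\beta_3\in(-1,1).
$$
For these games Lemma~\ref{lem:uv} gives, at the end of a run of $i$,
\begin{align}
\Phi_i&=\big(t^{-1}+2+\beta_{i-1}+O(t)\big)(tu-t^2v)-\big(t^{-1}+O(1)\big)t^2v\notag\\
&=s\big(1+(2+\beta_{i-1}-2s')t\big)+O(t^2).\label{eq:near}
\end{align}
For $i=2,3$ we have $s=1$ and $-4<2+\beta_{i-1}-2s'<-1$. So for large $k$ all runs of $2$ and $3$ in \eqref{eq:hull} are admissible, with a margin independent of $\phi$. For $i=1$ we get
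\begin{equation}\label{eq:one}
\Phi_1(f_1^k(z(\phi)))=1+\beta_3t+O(t^2).
\end{equation}
Thus $D_1(f_1^k(z(0)))$, which is a linear function of the game, takes both signs on $\mathcal U$. Its zero set is a hyperplane that meets $\mathcal U$. Fix a game in the intersection.

The function $z$ jumps only at the points $-n\rho$, $n\geq1$. For $n\geq2$ the jump is a positive multiple of
$$
G=F_{100}F_{000}(z(0))-F_{000}F_{100}(z(0)).
$$
The two terms are the images under $f_3^kf_2^k$ of points where $\Phi_1=\lambda+O(t)$ and $\Phi_1=1+O(t)$ respectively, by \eqref{eq:near}. Hence $D_1(G)>0$, and $D_1\circ z$ is strictly increasing on $[-\rho,1-\rho)$. So the left side of \eqref{eq:one} is greater than $1$ on $[-\rho,0)$ and less than $1$ on $(0,1-\rho)$. Therefore the run of $1$ in \eqref{eq:hull} is admissible for every $\phi\neq0$. The same holds for the left limits of $z$ at all $\phi\neq0,-\rho$.

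By Lemma~\ref{lem:run}, both one-sided limits of $z$ at $-2\rho$ are regular points that follow the turns $\kappa(-n\rho)$, $n\geq2$. Apply these turns to a point $x$ close to their midpoint. The value of $D_1$ always stays between its values on the two orbits, so the runs of $1$ are admissible. The other runs are admissible because of the uniform margin. Thus $x$ is regular and $\omega(x)=\omega(z(-2\rho))$, which is a Cantor set by Lemma~\ref{lem:hull}. The run of $1$ in the turn $\kappa(-n\rho)$ has length $k+1$ exactly when $-n\rho\in[-\rho,0)$ modulo $1$. This is a Sturmian sequence of slope $\rho$.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Item (1) is Proposition~\ref{prop:K}. For $m=1,2$, let $\mathcal E_m$ be the set of matrices for which at least $m$ of the sets $H_{ij}$, $i<j$, meet $K$. It is closed because $K$ is compact. By Proposition~\ref{prop:criteria}, the upper bounds in (2) and (3) follow once we show that $\dim_H\mathcal E_m\leq d^2-m$.

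Fix $m$ distinct pairs $i_r<j_r$. For $\xi=(\xi^1,\dots,\xi^m)\in\Delta^m$ consider the linear functionals
\begin{equation}\label{eq:funct}
A\mapsto(e_{i_r}-e_{j_r})^\top A\,\xi^r,\qquad 1\leq r\leq m.
\end{equation}
They are linearly independent, because the vectors $e_{i_r}-e_{j_r}$ are and $\xi^r\neq0$. Their common kernel $\mathcal N_\xi$ therefore has codimension $m$, and it depends in a Lipschitz way on $\xi\in\Delta^m$. Cover $K^m$ by $\epsilon^{-o(1)}$ sets of diameter $\epsilon$. We obtain a cover of any bounded part of $\bigcup_{\xi\in K^m}\mathcal N_\xi$ by $\epsilon^{-(d^2-m)-o(1)}$ balls of radius $O(\epsilon)$. As $\mathcal E_m$ is a finite union of such sets, $\dim_H\mathcal E_m\leq d^2-m$.

The functionals \eqref{eq:funct} are unchanged when constants are added to the columns of $A$. So they remain independent on the matrices with zero diagonal, and the same argument gives the upper bounds $5$ and $4$ for RPS games.

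By Theorem~\ref{th:cantor}, assertion (I) fails on a five-dimensional set of RPS games. Adding constants to the columns gives an eight-dimensional set of $3\times3$ matrices. Extend each of them to a $d\times d$ matrix in which the strategies $4,\dots,d$ are strictly dominated by strategy $1$. This is a non-empty open condition on the $d^2-9$ new entries. The face spanned by $e_1,e_2,e_3$ is then invariant and carries the RPS dynamics. So (I) fails on a set of dimension $d^2-1$.\qed

\begin{rem}
For $m=1$ the functional \eqref{eq:funct} does not vanish identically on the skew-symmetric matrices, nor on the symmetric ones. Hence $T$ is also asymptotically periodic outside a closed set of codimension at least one among zero-sum games, and among partnership games.
\end{rem}

\section{Infinitely many periodic orbits}\label{sec:infinite}

In this section we prove Theorem~\ref{th:infinite}. We first construct a game with a Cantor set that has three families of gaps. We then splice periodic approximations of this set into true periodic orbits.

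\subsection{The game}
Let $\theta_1=0$, and let $(\rho,\theta_2,\theta_3)$ lie in the open set
$$
\Omega=\{0<\rho<\tfrac13,\quad\rho<\theta_3<\theta_2<2\rho\},
$$
with $1,\rho,\theta_2,\theta_3$ rationally independent. Define $\kappa$ by the following table, whose last row lists the possible values of the preceding turn $\kappa(\phi+\rho)$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccc}
$\phi$&$[0,\theta_3-\rho)$&$[\theta_3-\rho,\theta_2-\rho)$&$[\theta_2-\rho,\theta_3)$&$[\theta_3,\theta_2)$&$[\theta_2,1)$\\\hline
$\kappa(\phi)$&$111$&$001$&$012$&$011$&$000$\\
$\kappa(\phi+\rho)$&$012$&$011$&$000$&$000$&not $011$
\end{tabular}
\end{center}
The preceding turn is $012$ exactly on the arc $J_1=[\theta_2-2\rho,\theta_3-\rho)$, and it is $000$ exactly on the arc $J_2=[\theta_2-\rho,1-\rho)$. Note that $\theta_1$ is interior to $J_1$ and $\theta_2$ is interior to $J_2$.

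By Lemma~\ref{lem:hull}, $z$ is continuous at $\theta_1,\theta_2,\theta_3$. It has two \textit{exceptional} jumps, at $\theta_2-\rho$ and $\theta_3-\rho$. Its other jumps, which we call \textit{gaps}, are positive multiples of the vectors
\begin{align*}
G_1&=(F_{111}-F_{000})(z(\theta_1))&&\text{at }\theta_1-n\rho,\quad n\geq1,\\
G_2&=(F_{012}F_{000}-F_{001}F_{011})(z(\theta_2))&&\text{at }\theta_2-n\rho,\quad n\geq2,\\
G_3&=(F_{001}F_{011}-F_{111}F_{012})(z(\theta_3))&&\text{at }\theta_3-n\rho,\quad n\geq2.
\end{align*}
Put $g_1=f_1^k$, $g_2=f_2^kf_1^k$ and $g_3=F_{011}$. For $\phi$ near $\theta_i$, the run of $i$ in the turn $\kappa(\phi)$ started at $x$ ends at $g_i(x)$ on one side of $\theta_i$, and at $f_ig_i(x)$ on the other. The longer run is on the right of $\theta_1$, and on the left of $\theta_2$ and $\theta_3$. Accordingly, given a game, we set
$$
L_1=-D_1,\qquad L_2=D_2,\qquad L_3=D_3,\qquad\text{so that}\quad L_1=L_2+L_3.
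$$
Let $\Psi_i(\phi)$ be the value of $\Phi_i$ at the end of the run of $i$ in the turn $\kappa(\phi)$ started at $z(\phi)$.

\begin{prop}\label{prop:game}
For every large $k$ there is an RPS game such that:
\begin{enumerate}
\item $D_i(\xi_i)=0$ for $i=1,2,3$, where $\xi_i:=g_i(z(\theta_i))$;
\item $L_2(G_3)=L_3(G_2)=0$, and $L_i(G_j)>0$ for all other $i,j$;
\item for each neighbourhood $U$ of $\theta_i$, the set $\Psi_i(\Tt\setminus U)$ lies in a compact subset of $(\lambda,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i=2,3$ we look for $\Phi_i$ in the form
$$
\Phi_i(x)=\frac{p_i}{t}(x_{i-1}+x_{i+1})-\frac{q_i}{t^2}x_{i+1}.
$$
At the end of a run of $i$ it equals $p_iu-q_iv$, and we evaluate it by Lemma~\ref{lem:uv}. We determine $(p_i,q_i)$ by the linear equations
$$
\Phi_3(\xi_3)=1,\quad\Phi_3(G_2)=0\qquad\text{and}\qquad\Phi_2(\xi_2)=1,\quad\Phi_2(G_3)=0.
$$

\textit{Step 1: the functional $\Phi_3$.} Let $\tilde q=(1-t)q_3$, $P=p_3-\tilde q$ and $Q=\lambda p_3-\lambda^2\tilde q$. Up to $O(t^2)$ in the coefficients, the values of $\Phi_3$ at the end of the turns $000$, $011$, $001$, $012$, $111$ are respectively
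$$
P,\qquad Q,\qquad\lambda P,\qquad\lambda Q,\qquad Q-\lambda^2(1-\lambda)q_3t.
$$
To this order the equations read $Q=1$ and $\lambda Q=\lambda P$. This system is non-singular, so the exact one has a unique solution, with $P,Q=1+O(t^2)$ and
$$
p_3=1+\lambda^{-1}+O(t),\qquad q_3=\lambda^{-1}+O(t).
$$
In particular $\Phi_3(G_1)=-\lambda(1-\lambda)t+O(t^2)<0$ and $\Phi_3(G_3)=\lambda-1+O(t)<0$.

\textit{Step 2: the functional $\Phi_2$.} Both terms of $G_3$ end with a run of $3$ of length $k+1$. So $\Phi_2(G_3)=0$ means that $\Phi_2$ takes the same value at the ends of the two preceding runs of $2$. There $(s,s',s'')$ equals $(1,1,\lambda)$ and $(\lambda,\lambda,\lambda^2)$, while at $\xi_2$ it equals $(1,1,1)$. Up to $O(t^2)$ in the coefficients, the equations are
\begin{equation}\label{eq:sys2}
p_2-q_2(1-t)=1,\qquad p_2-q_2(1-\lambda t)=\lambda p_2-\lambda^2q_2(1-\lambda^2t).
\end{equation}
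Again there is a unique solution, with $p_2=1+\lambda^{-1}+O(t)$ and $q_2=\lambda^{-1}+O(t)$. At the end of a turn $\kappa$ we have $x_2=O(t)$ and $x_3=1-t\lambda^{\kappa_3}+O(t^3)$, so
$$
\Phi_2=\frac{p_2}{t}-\frac{q_2}{t^2}+\frac{q_2}{t}\lambda^{\kappa_3}+O(1).
$$
Hence $\Phi_2(G_1)<0$ and $\Phi_2(G_2)<0$.

\textit{Step 3: the payoffs.} The point $\xi_1$ has coordinates $(1+O(t),O(t^2),t+O(t^2))$. Therefore
$$
\Phi_2(\xi_1)=t^{-1}+O(1),\qquad\Phi_3(\xi_1)=-\lambda^{-1}t^{-2}+O(t^{-1}).
$$
Define
$$
D_2=\one-\Phi_2,\qquad D_3=a_3(\one-\Phi_3),\qquad D_1=-D_2-D_3,
$$
where $a_3$ is chosen so that $D_1(\xi_1)=0$. Then $a_2=D_2(e_2)=1$. Writing $\sim$ for equality up to a factor $1+O(t)$, we have $a_3\sim\lambda t$ and
\begin{align*}
b_3&=D_2(e_3)\sim\lambda^{-1}t^{-2},&a_1&=D_1(e_1)=p_2t^{-1}-1-b_1\sim\lambda^{-1}t^{-1},\\
b_1&=D_3(e_1)\sim t^{-1},&b_2&=D_1(e_2)=a_3(p_3t^{-1}-1)-1\sim\lambda.
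\end{align*}
So \eqref{eq:isRPS} holds and we have an RPS game. It satisfies (1) by construction. It satisfies (2) by Steps 1 and 2, since $\one(G_j)=0$ and $L_1=L_2+L_3$.

The $G_1$-gaps are dense in $\Tt$. By (2) and Lemma~\ref{lem:hull} we conclude:
\begin{equation}\label{eq:mono}
\begin{gathered}
\text{each $L_i\circ z$ is strictly increasing on every half-open arc $[\phi,\phi')$}\\
\text{that has no exceptional jump in its interior.}
\end{gathered}
\end{equation}
This applies to $J_1$ and $J_2$. It remains to prove (3).

\textit{Step 4: runs of $1$.} We have $\Phi_1(e_2)=O(1)$ and $\Phi_1(e_3)=p_1/t$ with $p_1=1+O(t)$. So at the end of a run of $1$,
$$
\Phi_1=p_1s(1-ts')+O(t^2).
$$
At $\xi_1$ we have $(s,s')=(1,\lambda^2)$, whence $p_1=1+\lambda^2t+O(t^2)$. Outside $J_1$ we have $s=1$ and $s'\geq\lambda$, so
$$
\Psi_1=1-(s'-\lambda^2)t+O(t^2)
$$
stays in a compact subset of $(\lambda,1)$. On $J_1$ the function $\Phi_1(g_1(z(\phi)))$ is $1+O(t^2)$, equals $1$ at $\theta_1$, and is strictly increasing by \eqref{eq:mono}. The function $\Psi_1$ equals it on the left of $\theta_1$, and equals $\lambda$ times it on the right. This proves (3) for $i=1$.

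\textit{Step 5: runs of $2$.} Outside $J_2$ there are two cases. If the turn is $000$ or $001$, then $s=s'=1$ and $s''\leq\lambda$, and the first equation in \eqref{eq:sys2} gives
$$
\Psi_2=1-q_2(1-s'')t+O(t^2).
$$
If the turn is $111$, then it follows $012$, and the second equation in \eqref{eq:sys2} gives the same value with $s''=\lambda$. On $J_2$ the function $\Phi_2(g_2(z(\phi)))$ is $1+O(t^2)$, equals $1$ at $\theta_2$, and is strictly decreasing. The function $\Psi_2$ equals it on the right of $\theta_2$, and equals $\lambda$ times it on the left. This proves (3) for $i=2$.

\textit{Step 6: runs of $3$.} Here $\Psi_3(\phi)=\Phi_3(z(\phi-\rho))$. We claim that the exceptional jump at $\theta_2-\rho$ decreases $\Phi_3$.

Let $h_0$ and $h_1$ be the affine maps of $\Rr$ that $F_{000}$ and $F_{011}$ induce on the values of $\Phi_3$. Their slopes are $t^3$ and $\lambda^2t^3$. Since $F_{001}=f_3F_{000}$ and $F_{012}=f_3F_{011}$, the equation $\Phi_3(G_2)=0$ says that the constant function $h_1h_0-h_0h_1$ vanishes. So $h_0$ and $h_1$ have a common fixed point $\zeta^*$. Let $\zeta=\Phi_3(z(\theta_2))$. By \eqref{eq:mono} on $J_2$,
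$$
h_0(\zeta)=\Phi_3(z(\theta_2-\rho))>\zeta,
$$
and hence $\zeta<\zeta^*$. The jump in question is
$$
h_0(\zeta)-h_1(\zeta)=(1-\lambda^2)t^3(\zeta-\zeta^*)<0,
$$
as claimed. It follows that $\Psi_3$ is strictly decreasing on $[\theta_3,\theta_3+1)$. It starts at $\Phi_3(\xi_3)=1$ and tends to $\Phi_3(f_3(\xi_3))=\lambda$. This proves (3) for $i=3$.
\end{proof}

\subsection{Resonances}
Write $\psi_n=\theta_2-n\rho$. We say that $(\rho,\theta_2,\theta_3)\in\Omega$ is \textit{resonant at $N$} if there are integers $M$ coprime to $N$, $n_1\in[0.5N,0.6N]$ and $n_3\in[0.7N,0.8N]$ such that
$$
\eta:=M-N\rho\in\Big(0,\frac1{100N}\Big)
$$
and, modulo $1$,
$$
\theta_1=\psi_{n_1}+\tau_1\eta,\qquad\theta_3=\psi_{n_3}+\tau_3\eta\qquad\text{for some }\tau_1\in(9,10),\ \tau_3\in(4,5).
$$

\begin{lem}\label{lem:baire}
There is $(\rho,\theta_2,\theta_3)\in\Omega$, with $1,\rho,\theta_2,\theta_3$ rationally independent, that is resonant at infinitely many $N$.
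\end{lem}

\begin{proof}
For each $N_0$, the set of triples resonant at some $N\geq N_0$ is open. We show that it is dense. Take a triple with $\rho$ irrational and a convergent $M/N$ of $\rho$ with $N$ large. Any $\lfloor N/10\rfloor$ consecutive multiples of $\rho$ are $o(1)$-dense in $\Tt$. So we can choose $n_1,n_3$ in the required ranges with $n_1\rho$ close to $\theta_2$ and $n_3\rho$ close to $\theta_2-\theta_3$. Replace $\rho$ by $\rho'=M/N-1/(200N^2)$, which moves these multiples by $O(1/N)$. Then replace $\theta_2$ and $\theta_3$ by the nearby points
$$
\theta_2'=n_1\rho'-9.5\,\eta,\qquad\theta_3'=\theta_2'-n_3\rho'+4.5\,\eta,\qquad\eta=\frac1{200N}.
$$
The new triple is resonant at $N$. Rational independence is also a residual condition, so Baire's theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:infinite}}
Fix a triple as in Lemma~\ref{lem:baire}, a large $k\geq10$, and the game of Proposition~\ref{prop:game}. If the rotation orbit of $\phi$ avoids $\theta_1,\theta_2,\theta_3$, then $z(\phi)$ is regular by Proposition~\ref{prop:game}(3) and Lemma~\ref{lem:run}. By Lemma~\ref{lem:hull}, $C=\omega(z(\phi))$ is a Cantor set. We construct a periodic orbit for each large resonant $N$.

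From now on, implicit constants and the constant $c>0$ may depend on everything except $N$ and the index $n$ below. Put $\mu=\lambda^{3k}$. Each of our turns has between $3k$ and $3k+3$ steps, so a composition of $m$ of them has ratio in $[\mu^{1.1m},\mu^m]$.

\textit{Step 1: four periodic sequences.} The arcs
$$
I_n=[\psi_n-11\eta,\psi_n+11\eta],\qquad0\leq n<N,
$$
are disjoint, because $\psi_n$ is within $\eta$ of $\theta_2-nM/N$. The five discontinuities of $\kappa$ lie in $I_0$, $I_1$, $I_{n_3}$, $I_{n_3+1}$ and $I_{n_1}$. Consider the block of turns
$$
B(\tau)=\big(\kappa(\psi_n+\tau\eta)\big)_{0\leq n<N}.
$$
It is constant on each of the intervals $[-11,0)$, $[0,\tau_3)$ and $[\tau_3,\tau_1)$. Call its values there $B^0$, $B^1$ and $B^2$. They differ only in the four positions shown below. We define a fourth block $B^*$ by the last row of the table, letting it agree with the others in all remaining positions.
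\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc}
&positions $0,\,1$&positions $n_3,\,n_3+1$\\\hline
$B^0$&$011,\ 001$&$012,\ 111$\\
$B^1$&$000,\ 012$&$012,\ 111$\\
$B^2$&$000,\ 012$&$011,\ 001$\\
$B^*$&$011,\ 001$&$011,\ 001$
\end{tabular}
\end{center}
For $j\in\{0,1,2,*\}$ let $(y^j_n)_{n\in\Zz/N\Zz}$ be the unique periodic sequence with $y^j_{n+1}=F_{B^j_n}(y^j_n)$. We will show that all the runs of $y^*$ are admissible.

Since $\psi_{n+N}=\psi_n+\eta$, the turns that lead to $z(\psi_n+\tau\eta)$ end with $B(\tau-2)$, $B(\tau-1)$ and the first $n$ entries of $B(\tau)$. Hence, up to errors $O(\mu^{2N})$,
\begin{equation}\label{eq:approx}
\begin{gathered}
z(\psi_n-\eta)=y^0_n,\qquad z(\psi_n+8\eta)=y^2_n\qquad(0\leq n<N),\\
z(\theta_2)=y^0_0,\qquad z(\theta_3)=y^1_{n_3},\qquad z(\theta_1)=y^2_{n_1}.
\end{gathered}
\end{equation}

\textit{Step 2: their differences.} Suppose that two $N$-periodic sequences $y,y'$ use the same turns except in positions $m,m+1$, where the two turns compose to $F$ and $F'$ respectively. Then $y'_{m+2}-y_{m+2}$ equals $(F'-F)(y_m)$ plus the ratio of $F'$ times $y'_m-y_m$. Going once around the period, we get
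$$
y'_{m+j}-y_{m+j}=\gamma_j\,(F'-F)(y_m),\qquad\mu^{1.1j}\leq\gamma_j\leq2\mu^{j-2}\qquad(2\leq j\leq N).
$$
The maps $F_{012}F_{000}$ and $F_{001}F_{011}$ have the same ratio, so their difference is the constant vector $G_2$. Thus, for $2\leq j\leq N$ and with coefficients obeying the bounds above,
\begin{equation}\label{eq:diff}
y^1_j-y^0_j=\gamma_jG_2,\qquad y^2_j-y^*_j=\gamma'_jG_2,\qquad y^*_{n_3+j}-y^0_{n_3+j}=\gamma''_jV,
\end{equation}
where $V=(F_{001}F_{011}-F_{111}F_{012})(y^0_{n_3})$. The two maps in $V$ have different ratios, $\lambda^{6k+3}$ and $\lambda^{6k+6}$. Therefore, by \eqref{eq:approx} and \eqref{eq:diff},
\begin{equation}\label{eq:V}
\begin{aligned}
V&=G_3+\lambda^{6k+3}(1-\lambda^3)\big(y^0_{n_3}-z(\theta_3)\big)\\
&=G_3-\lambda^{6k+3}(1-\lambda^3)\gamma_{n_3}G_2+O(\mu^{2N}).
\end{aligned}
\end{equation}
By Proposition~\ref{prop:game}(2), for large $N$,
\begin{equation}\label{eq:LV}
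L_1(V)\geq c,\qquad L_3(V)\geq c,\qquad c\,\mu^{1.1n_3}\leq-L_2(V)=O(\mu^{n_3}).
\end{equation}
The negative sign of $L_2(V)$ is the key point. It comes from the tangency $L_2(G_3)=0$ together with the inequality of the two ratios.

\textit{Step 3: reduction to signs.} For $n<n_3$, the sequences $y^*$ and $y^0$ use the same turn in position $n$ and in the $N-n_3-2$ positions before it. For $n\geq n_3$, the sequences $y^*$ and $y^2$ use the same turn in position $n$ and in the $n_3-2$ positions before it. By \eqref{eq:approx}, for each $n$ there is $\phi_n\in I_n$ with
\begin{equation}\label{eq:close}
\kappa(\phi_n)=B^*_n,\qquad\max_n|y^*_n-z(\phi_n)|\to0\quad\text{as }N\to\infty.
\end{equation}

Choose an open arc $U_i$ around $\theta_i$, independent of $N$, that contains no other discontinuity of $\kappa$ and on which
$$
\lambda^{1/2}<\Phi_i(g_i(z(\phi)))<\lambda^{-1/2}.
$$
In particular $U_i$ contains no exceptional jump. If $I_n\not\subset U_i$, then $\phi_n$ lies outside a fixed neighbourhood of $\theta_i$. For large $N$, the run of $i$ in the turn $B^*_n$ is then admissible, by \eqref{eq:close} and Proposition~\ref{prop:game}(3).

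Now let $I_n\subset U_i$. For large $N$, the number $\Phi_i(g_i(y^*_n))$ lies in $(\lambda,\lambda^{-1})$. By Proposition~\ref{prop:game}(1), it equals $1$ minus a positive multiple of $D_i(y^*_n-z(\theta_i))$. So it is enough to show that
$$
E:=L_i\big(y^*_n-z(\theta_i)\big)
$$
is positive if $B^*_n$ is the value of $\kappa$ just to the right of $\theta_i$, and negative if it is the value just to the left. Put $n_2=0$, so that $\theta_i\in I_{n_i}$ for every $i$.

\textit{Step 4: the case $n=n_i$.} The turn $B^*_{n_1}=000$ is the value to the left of $\theta_1$. By \eqref{eq:approx} and \eqref{eq:diff},
$$
E=-\gamma'_{n_1}L_1(G_2)+O(\mu^{2N})<0.
$$
The turn $B^*_0=011$ is the value to the left of $\theta_2$. We have
$$
E=\gamma''_{N-n_3}L_2(V)+O(\mu^{2N})<0,
$$
since the first term is at most $-c\,\mu^{1.1N}$ by \eqref{eq:LV}. The turn $B^*_{n_3}=011$ is the value to the right of $\theta_3$. As $L_3(y^1_{n_3}-y^0_{n_3})=\gamma_{n_3}L_3(G_2)=0$, we have
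$$
E=\gamma''_NL_3(V)+O(\mu^{2N})>0.
$$

\textit{Step 5: the case $n\neq n_i$.} Now $I_n$ lies on one side of $\theta_i$, and $B^*_n$ is the value of $\kappa$ on that side. Also $n\notin\{1,n_3+1\}$, so all of \eqref{eq:diff} applies in position $n$.

The margins we need come from the $G_1$-gaps. Given $0\leq l<N$, let $m\in\{1,\dots,N\}$ satisfy $m\equiv l-n_1\pmod N$. The point $\theta_1-m\rho$ equals $\psi_l+\tau_1\eta$ if $l>n_1$, and $\psi_l+(\tau_1+1)\eta$ if $l\leq n_1$. So it lies in $I_l$, to the right of $\psi_l+8\eta$. For $l=n_i$ it lies strictly to the right of $\theta_i$. The gap at this point increases $L_i\circ z$ by at least $c\,\mu^{1.1m}$.

Suppose that $I_n$ is to the left of $\theta_i$. By \eqref{eq:diff} we have $L_i(y^*_n)\leq L_i(y^2_n)$. Using \eqref{eq:approx}, the monotonicity \eqref{eq:mono} on $U_i$, and the gap in $I_n$, we get
$$
E\leq L_i\big(z(\psi_n+8\eta)-z(\theta_i)\big)+O(\mu^{2N})\leq-c\,\mu^{1.1N}+O(\mu^{2N})<0.
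$$

Suppose that $I_n$ is to the right of $\theta_i$. Using the gap in $I_{n_i}$ in the same way, we get
\begin{align*}
E&=L_i(y^*_n-y^0_n)+L_i\big(z(\psi_n-\eta)-z(\theta_i)\big)+O(\mu^{2N})\\
&\geq L_i(y^*_n-y^0_n)+c\,\mu^{1.1m}+O(\mu^{2N}).
\end{align*}
For $i=1,3$ the first term is positive by \eqref{eq:diff} and \eqref{eq:LV}, and $m\leq N$. So $E>0$. For $i=2$ the first term is $O(\mu^{n_3})=O(\mu^{0.7N})$, while $m=N-n_1\leq N/2$ makes the second at least $c\,\mu^{0.55N}$. So again $E>0$.

\textit{Step 6: conclusion.} All runs of $y^*$ are admissible. By Lemma~\ref{lem:run} they form a regular, hence attracting, periodic orbit of $T$. As $N\to\infty$ the points $\phi_n$ become dense in $\Tt$. By \eqref{eq:close}, these periodic orbits come arbitrarily close to every point of $z(\Tt)$, and so to every point of $C$. Since $C$ is infinite, their periods tend to infinity. This proves Theorem~\ref{th:infinite}.\qed

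\section{Conclusion and open problems}\label{sec:concl}

The theorem of Gaiv\~ao and Peixe extends from cyclically symmetric RPS games to all games outside a closed set of codimension one, and this codimension cannot be increased. Neither of its two assertions holds for all RPS games, whatever the step size. By adding dominated strategies as in Section~\ref{sec:main}, Theorem~\ref{th:infinite} gives games with infinitely many attracting periodic orbits for every $d\geq3$.

We have not determined the dimension of the set of RPS games with infinitely many periodic orbits. This set is invariant under scaling, so our results place its dimension between $1$ and $4$. The construction imposes five linear conditions on the payoffs: three indifference lines touch the Cantor set, and two of them are parallel to gaps. It would be interesting to know whether all five are necessary.

The games in Theorem~\ref{th:infinite} have payoffs of very different sizes. We do not know whether infinitely many periodic orbits can occur for a zero-sum RPS game, or for games close to the standard one.

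\end{document}
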